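# Measuring and correcting arbitrary linear pulse distortions with incoherent charge dynamics in a double quantum dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulse distortions limit the gate fidelity of quantum-dot spin qubits. They can be measured from incoherent charge transitions before a qubit is tuned up, but the existing method assumes a monotonic step response and produces a systematic overshoot. We show that the charge mixing rate under random tones determines the transfer function of an arbitrary linear gate line, including ringing and reflections, up to a delay. Time reversal makes the phase measurement exact to all orders in the tunnel coupling. The amplitude follows exactly from the master equation, or from a null measurement with a bounded bias that vanishes at weak tunneling. We prove that $M$ frequencies can be calibrated to statistical accuracy $\nu$ with of order $M/\nu^2$ shots, up to logarithms, and we bound the error of the pre-distorted waveform. We also prove that square-pulse data cannot identify a general line.

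***Introduction—*** Spin qubits in gate-defined quantum dots are operated with nanosecond voltage pulses [1]. Cables, bias tees and bond wires filter and reflect these pulses, and the resulting errors can dominate a gate. In one recent exchange-only device, pre-distortion raised the single-qubit fidelity from 99.66% to 99.96% [2].

A pre-distortion filter requires the response of the cold line, which is usually measured with a coherent qubit [3–6]. Duan, Torres-Leal and Nichol [7] recently removed the need for a qubit. They applied square pulses to a double quantum dot (DQD), followed the peak of detuning-axis pulsed spectroscopy (DAPS) [8] against pulse length, and corrected distortions down to 1 ns. Their reconstruction assumes a step response that rises without oscillating. It also has a systematic error that depends only weakly on the tunnel coupling and causes an overshoot, which must be tuned out afterwards. They left ringing and residual overshoot to future work.

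Periodic driving offers another route, and two works are the closest precedents for ours. Bylander *et al.* [9] calibrated two harmonics from the points where an extremum of the waveform touches an avoided crossing. Forster *et al.* [10] calibrated the relative phase of two harmonics in a DQD from the mirror symmetry of an interference pattern in detuning. They derived that symmetry at lowest order in the tunnel coupling and noted that dissipation or additional levels can spoil it.

Here, we give a charge-based calibration that resolves both problems left open in Ref. [7]. It uses a different symmetry: the charge relaxation rate is unchanged when the waveform is played backwards. We combine this form of microreversibility [11] with closure phases, an idea from astronomical interferometry [12], and with photon-assisted tunneling theory [13–15]. To our knowledge, this is the first calibration from incoherent charge measurements that is exact for a general line and has a finite-data guarantee. Our results are analytical, and we report no experiments or simulations. Proofs are in the Supplementary Information.

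***Characterizing distortions—*** We use the master equation of Ref. [7], with $\hbar=1$:

$$
\dot\rho=-\frac i2[\epsilon(t)\sigma_z+t_c\sigma_x,\rho]+\frac\kappa2(\sigma_z\rho\sigma_z-\rho),\qquad \epsilon(t)=-\epsilon_0+(h*u)(t). \tag{1}
$$

Here $t_c$ is the tunnel coupling, $\kappa$ is the charge dephasing rate, $-\epsilon_0$ is the idle detuning, and $u$ is the programmed waveform in detuning units. The impulse response $h$ is real and absolutely integrable, and it may contain discrete echoes. It has unit area and vanishes outside $[0,t_h]$. Its shape is otherwise arbitrary.

A shot starts at $t=0$ with the electron in the left dot. It ends with a charge measurement a time $t_h$ after the programmed pulse ends. We write $p$ for the probability that the electron has moved.

**Proposition 1.** *For every $t_c$ and $\kappa$, the responses $h(t)$ and $h(t_h-t)$ give the same $p$ for square pulses of every amplitude and duration.*

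For example, one line may pass $3/4$ of the signal directly and $1/4$ as an echo, while another has these weights exchanged. Their DAPS data are identical. Yet the filter that corrects the first line makes the second overshoot by 22%. No analysis of square-pulse data can therefore succeed for all lines.

We instead use tones at $\omega_k=2\pi k/T_0$, with $k=1,\dots,M$ and $M=2^m\ge2$. The unknowns are

$$
\mathcal H_k=\int h(t)e^{-i\omega_kt}dt=|\mathcal H_k|e^{i\theta_k}.
$$

We program a burst consisting of a plateau $\epsilon_0+\delta$ and tones with phases $\psi_k$. Once the line has settled, the dot sees

$$
\epsilon(t)=\delta+x(t),\qquad x(t)=\sum_ka_k\cos(\omega_kt+\psi_k+\theta_k), \tag{2}
$$

where $a_k$ is $|\mathcal H_k|$ times the programmed amplitude. The charge polarization then decays at a period-averaged rate $\gamma$, which we call the mixing rate.

We measure $\gamma$ by comparing $\Lambda=-\ln(1-2p)$ for two bursts whose lengths differ by whole periods. The rising and falling edges cancel in this difference. The remaining error is exponentially small in the time $t_s$ by which the shorter burst exceeds $t_h$ (Sec. S5).

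A common delay cannot be detected, but it drops out of the closure phases $\beta_{jk}=\theta_j+\theta_k-\theta_{j+k}$.

**Theorem 1.** *Apply the tones $j$, $k$ and $j+k$, or the two tones $j$ and $2j$ if $k=j$. Give them any fixed amplitudes and independent, uniformly random phases. For any bounded real weight $f$ of compact support,*

$$
B_{jk}\equiv\int d\delta\,f(\delta)\,\mathbb E_\psi\!\left[\gamma\,e^{-i(\psi_j+\psi_k-\psi_{j+k})}\right]=c_{jk}\,e^{i\beta_{jk}},\qquad c_{jk}\in\mathbb R. \tag{3}
$$

Reversing time changes the sign of every phase at the dot and leaves $\gamma$ unchanged. Thus $\gamma$ is an even function of the delivered phases, and its center of symmetry reveals the phase shifts of the line. All properties of the dot enter through the real number $c_{jk}$.

The theorem holds to all orders in $t_c$ and for any sweep rate. It also survives a nonlinear lever arm, a voltage-dependent tunnel coupling, and Markovian energy relaxation at any temperature (Sec. S1).

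To use Eq. (3), we must show that $c_{jk}$ is positive and not too small. For this we compare $\gamma$ with the golden-rule rate [13–15]

$$
\Gamma=\frac12\int_{-\infty}^{\infty}C(\tau)\,e^{i\delta\tau}G(\tau)\,d\tau,\qquad 
G(\tau)=\overline{\exp\Big(i\int_{t-\tau/2}^{t+\tau/2}x(t')\,dt'\Big)}. \tag{4}
$$

The bar is an average over $t$, and $C$ describes the undriven line shape. For Eq. (1), $C(\tau)=t_c^2e^{-\kappa|\tau|}$.

**Theorem 2.** *Let $t_c<\kappa/2$, $\kappa'=\sqrt{\kappa^2-4t_c^2}$ and $R=2t_c/(\kappa+\kappa')$. For every periodic waveform,*

$$
|\gamma-\Gamma|\le R^2\,\Gamma. \tag{5}
$$

*Equality holds for the undriven dot on resonance.*

This bound does not depend on the amplitude or speed of the drive. From now on we take $t_c\le\kappa/10$, so that $R^2\le1.021(t_c/\kappa)^2<0.0103$. We also fix a scale $\Omega\ge\max(\kappa,\omega_M)$.

**Proposition 2.** *Let the delivered amplitudes lie in $[3.2\Omega,4.4\Omega]$. Take $f(\delta)=\sin(\delta/2\Omega)$ for $|\delta|\le30\Omega$ and zero otherwise. Then $c_{jk}\ge0.04\,\pi t_c^2$.*

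We obtain the amplitudes by comparing two experiments.

1. Set $\delta=0$ and program the tone $\sigma(g_1\cos\omega_kt+g_2\sin\omega_kt)$, with independent standard normal $g_1$ and $g_2$. Its variance at the dot is $v=\sigma^2|\mathcal H_k|^2$.
2. Apply no tone and set $\delta=\omega_k(n_+-n_-)$, where $n_\pm$ are independent Poisson variables of mean $v'/2\omega_k^2$.

The mean golden-rule rates are $\Phi(v)$ and $\Phi(v')$, with the same function

$$
\Phi(v)=\frac12\int_{-\infty}^\infty C(\tau)\,e^{-v\,s_k(\tau)^2/2}\,d\tau,\qquad s_k(\tau)=\frac{2}{\omega_k}\sin\frac{\omega_k\tau}{2}. \tag{6}
$$

This equivalence is familiar from tunneling in the presence of a thermal mode [14], and it holds for any line shape. We adjust $v'$ until the two measured rates agree, and read off $|\mathcal H_k|=\sqrt{v'}/\sigma$.

**Proposition 3.** *Let $\sqrt v$ and $\sqrt{v'}$ lie in $[5\Omega,20\Omega]$. If the two exact mean rates agree, then $|\ln\sqrt{v'/v}|\le3(t_c/\kappa)^2$. Moreover, the exact mean rate in the first experiment decreases strictly with $v$, and two undriven rates determine $\kappa$ and $t_c$. Equation (1) therefore determines $v$ without bias.*

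***Correcting distortions—*** We assemble the $M$ phases from $M-1$ measured closure phases. Hats denote estimates. We set $\hat\theta_M=0$ and use

$$
\hat\theta_b=\tfrac12(\hat\theta_{2b}+\hat\beta_{bb}),\qquad \hat\theta_k=\hat\theta_b+\hat\theta_{k-b}-\hat\beta_{b,k-b}. \tag{7}
$$

The first rule applies to $b=M/2,M/4,\dots,1$, and either branch of the half-angle may be taken. The second applies to all other $k<M$, with $b$ the largest power of two dividing $k$. No phase unwrapping is needed, and errors grow only as $\log M$. This gives our main result.

**Theorem 3.** *Assume Eq. (1) with $t_c\le\kappa/10$. Suppose that each $|\mathcal H_k|$ is nonzero and is known beforehand within a factor of two.*

*(a) The mixing rates above determine $\mathcal H_1,\dots,\mathcal H_M$ exactly, up to a common delay.*

*(b) Let $0<\nu,q\le0.1$. There is a settling time $t_s=O\big(\kappa^{-1}\log(m\Omega/\kappa\nu)\big)$ such that the following holds whenever $t_c^2\max(T_0,\,2t_h+t_s)\le\kappa/9$. With probability at least $1-q$, the protocol returns estimates that satisfy, for one delay $t_0$ and all $k$,*

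$$
\left|\arg\frac{\hat{\mathcal H}_ke^{-i\omega_kt_0}}{\mathcal H_k}\right|\le\nu,\qquad 
\left|\ln\frac{|\hat{\mathcal H}_k|}{|\mathcal H_k|}\right|\le\nu+3\frac{t_c^2}{\kappa^2}. \tag{8}
$$

*The expected number of shots is*

$$
N=O\!\left(\frac{\Omega^2}{\kappa^2}\,\frac{M}{\nu^2}\,\log^3\frac{M}{q\nu}\right), \tag{9}
$$

*with an absolute constant. If $\kappa$ and $t_c$ are known, the term $3t_c^2/\kappa^2$ can be dropped.*

The bound on $N$ does not depend on $t_c$. The remaining amplitude bias can therefore be made arbitrarily small by weakening the tunneling and lengthening the bursts.

Now let $x_\star(t)=\sum_{|k|\le M}X_ke^{i\omega_kt}$ be any target pulse sequence of period $T_0$ in the calibrated band. We program the coefficients $X_k/\hat{\mathcal H}_k$, with $\hat{\mathcal H}_0=1$ and $\hat{\mathcal H}_{-k}=\hat{\mathcal H}_k^*$. The delivered waveform $x_{\rm d}$ obeys

$$
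\|x_{\rm d}(t)-x_\star(t-t_0)\|_{\rm rms}\le\xi\,\|x_\star\|_{\rm rms},\qquad \xi=e^{2\nu+3t_c^2/\kappa^2}-1. \tag{10}
$$

At every instant the error is at most $\xi\sum_k|X_k|$, which bounds any residual overshoot. The filter needs no manual adjustment or regularization parameter.

***Operating range—*** Take $\kappa/2\pi=2$ GHz and $t_h=20$ ns, as in Ref. [7], together with $T_0=32$ ns and $t_s=2$ ns. A coupling $t_c/2\pi=25$ MHz meets the conditions on $t_c$ in Theorem 3. The bias of the amplitude null is then below 0.05%, and the edge transients are suppressed by $e^{-25}$. Sixteen tones cover the band up to 500 MHz. Given a faster generator, 64 tones reach 2 GHz with the same $\Omega=\kappa$, which corresponds to a sampling time of 0.25 ns.

Slow charge fluctuators shift DAPS peaks and limit their accuracy [7]. In our protocol, a drift that is constant over the few shots used for one random setting only shifts $\delta$. Equation (3) holds at each $\delta$, and in Eq. (6) the drift changes only $C$. Both identities therefore remain valid.

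The method has several limitations. We assume a known static lever arm and resonance position, ideal preparation and readout, and a generator whose sampling images are filtered out. The quantitative bounds are proved for the two-level model of Eq. (1). Excited valley states within the scan range could change those bounds, although Eq. (3) extends to them under the conditions of Sec. S1. Finally, the constant that our proof gives in Eq. (9) is very large, and we do not claim that the protocol is faster than DAPS. Since Theorem 1 holds for all amplitudes and weights, these can be optimized for speed without biasing the phase.

***Conclusion—*** Incoherent charge measurements on a DQD determine the amplitude and phase response of a gate line without any assumption of monotonicity or minimum phase. Square pulses cannot do this in general, but random tones can, and the resulting pre-distortion has a proven error bound. The calibration still requires no spin qubit. The next steps are to optimize its measurement time and to test it on a line with a known reflection.

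---

## SUPPLEMENTARY INFORMATION

## S1. Time reversal

### A. Symmetry of the propagator

For the Bloch vector $\mathbf S=(X,Y,Z)$, Eq. (1) reads $\dot{\mathbf S}=\mathsf A\mathbf S$, with

$$
\mathsf A=\begin{pmatrix}-\kappa&-\epsilon&0\\ \epsilon&-\kappa&-t_c\\0&t_c&0\end{pmatrix},\qquad \mathsf A^{\mathsf T}=\Theta\mathsf A\Theta,\qquad\Theta=\mathrm{diag}(1,-1,1). \tag{S1}
$$

The propagator $U[\epsilon]$ over an interval is a time-ordered product of factors $e^{\mathsf A\,dt}$. Transposition reverses their order. If $\tilde\epsilon$ is the waveform reversed on that interval, then

$$
U[\epsilon]^{\mathsf T}=\Theta\,U[\tilde\epsilon]\,\Theta. \tag{S2}
$$

The two propagators thus have the same $ZZ$ element and the same eigenvalues. We define $\gamma$ so that $e^{-\gamma T_0}$ is the spectral radius of the one-period propagator. It follows that $\gamma$ is invariant under $x(t)\to x(-t)$.

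This invariance extends to three wider settings. In the first two, all operators may depend arbitrarily on the instantaneous gate voltage.

*Two levels with relaxation.* Let the Hamiltonian be real, and let the jump operators be real and traceless. This includes emission and absorption between instantaneous eigenstates. A jump operator $\mathbf l\cdot\boldsymbol\sigma$ adds $2\,\mathrm{Re}(l_il_j^*)-2|\mathbf l|^2\delta_{ij}$ to $\mathsf A_{ij}$. Since $l_x,l_z$ are real and $l_y$ is imaginary, this matrix is symmetric and commutes with $\Theta$. So $\mathsf A^{\mathsf T}=\Theta\mathsf A\Theta$ still holds. Relaxation also adds an inhomogeneous term, which changes the steady state but not $\gamma$. In this case $\gamma$ must be extracted from the approach to that steady state.

*More levels.* Let the Hamiltonian and all jump operators be real and symmetric. Expand the traceless part of $\rho$ in an orthonormal basis of real and purely imaginary Hermitian matrices, and let $\Theta$ be complex conjugation. The Hamiltonian part of $\mathsf A$ is antisymmetric and anticommutes with $\Theta$. The dissipative part is symmetric and commutes with $\Theta$. Again $\mathsf A^{\mathsf T}=\Theta\mathsf A\Theta$.

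*A general stationary bath at order $t_c^2$.* The rate has the form of Eq. (4) [14]. Substituting $t\to-t$ in the time average shows that $G$ is unchanged by reversal.

### B. Square pulses (Proposition 1)

Let $\Pi$ be a square pulse on $[0,T]$, and let $\tilde h(t)=h(t_h-t)$. Since $\Pi(T-t)=\Pi(t)$,

$$
(\tilde h*\Pi)(t)=(h*\Pi)(T+t_h-t).
$$

The two delivered waveforms are reverses of each other on $[0,T+t_h]$. Because $1-2p=U_{ZZ}$, Eq. (S2) gives equal $p$.

In the example of the main text, let $D$ denote a delay by $t_h$. The two lines are $(3+D)/4$ and $(1+3D)/4$. The inverse of the first, followed by the second, is

$$
\frac{1+3D}{3+D}=\frac13+\frac89D+\cdots.
$$

Its step response reaches $11/9$.

### C. Closure phases (Theorem 1)

At fixed $\delta$ and amplitudes, write $\gamma=F(\boldsymbol\chi)$, where $\boldsymbol\chi=\boldsymbol\psi+\boldsymbol\theta$ collects the delivered phases. Reversal maps $\boldsymbol\chi$ to $-\boldsymbol\chi$, so $F$ is real and even. For any integer vector $\mathbf n$, translating the uniform phases gives

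$$
\mathbb E_\psi\big[\gamma e^{-i\mathbf n\cdot\boldsymbol\psi}\big]=e^{i\mathbf n\cdot\boldsymbol\theta}\,\mathbb E_\chi\big[F(\boldsymbol\chi)\cos(\mathbf n\cdot\boldsymbol\chi)\big].
$$

Take $\mathbf n=(1,1,-1)$, or $\mathbf n=(2,-1)$ if $j=k$, and integrate against $f$. This proves Eq. (3). ∎

## S2. Model and dynamics

### A. Exact rate equation

Let $t_c<\kappa/2$. Define $y=i(X+iY)/Z$ and $r=t_c\,\mathrm{Re}\,y$. Equation (S1) becomes

$$
\dot Z=-rZ,\qquad \dot y=-(\kappa-i\epsilon-r)\,y+t_c. \tag{S3}
$$

A shot starts at $y=0$, and $\Lambda=\int r\,dt$.

The number $R$ is the smaller root of $t_c(1+R^2)=\kappa R$. With $\gamma_m=t_cR$, this implies

$$
\kappa-2\gamma_m=\kappa',\qquad \frac{\gamma_m}{\kappa-\gamma_m}=R^2.
$$

Equation (S3) gives $d|y|/dt\le t_c(1+|y|^2)-\kappa|y|$. By comparison with this scalar equation, the disk $|y|\le R$ is invariant. Hence $|r|\le\gamma_m$ and $Z>0$.

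Let $y$ and $y'$ be solutions in the disk for drives $\epsilon$ and $\epsilon'$. Their difference $\Delta=y-y'$ satisfies

$$
\dot\Delta=-(\kappa-i\epsilon-r)\Delta+t_c\,y'\,\mathrm{Re}\,\Delta+i(\epsilon-\epsilon')y',
$$

and therefore

$$
\frac{d|\Delta|}{dt}\le-\kappa'|\Delta|+R\,|\epsilon-\epsilon'|. \tag{S4}
$$

For a periodic drive, the one-period map is thus a contraction of the disk. There is a unique periodic solution in the disk, and all others approach it at rate $\kappa'$ or faster.

Every Bloch vector with $Z>0$ and $|y|\le R$ then decays at the rate $\bar r$ of this periodic solution. Such vectors span $\mathbb R^3$, so $\gamma=\bar r$.

### B. Error of the golden rule (Theorem 2)

On periodic functions, use the inner product $\langle f,g\rangle=\overline{f^*g}$, and let $\mathcal L=d/dt+\kappa-i\epsilon$. Then $\mathrm{Re}\langle f,\mathcal Lf\rangle=\kappa\|f\|^2$, and

$$
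(\mathcal L^{-1}f)(t)=\int_0^\infty e^{-\kappa\tau}\exp\Big(i\int_{t-\tau}^t\epsilon\Big)f(t-\tau)\,d\tau,\qquad\|\mathcal L^{-1}\|\le\frac1\kappa.
$$

Comparison with Eq. (4) gives $\Gamma=t_c^2\,\mathrm{Re}\langle1,\mathcal L^{-1}1\rangle$. Define $y_0=t_c\mathcal L^{-1}1$ and $y_1=t_c(\mathcal L^\dagger)^{-1}1$. The identity for $\mathrm{Re}\langle f,\mathcal Lf\rangle$ yields

$$
\kappa\|y_0\|^2=\kappa\|y_1\|^2=\Gamma.
$$

The periodic solution of Eq. (S3) obeys $y=y_0+\mathcal L^{-1}(ry)$. It follows that $\|y\|\le\|y_0\|/(1-\gamma_m/\kappa)$ and that

$$
\gamma-\Gamma=t_c\,\mathrm{Re}\langle1,\mathcal L^{-1}(ry)\rangle=\mathrm{Re}\langle y_1,ry\rangle.
$$

By the Cauchy–Schwarz inequality,

$$
|\gamma-\Gamma|\le\gamma_m\|y_1\|\,\|y\|\le\frac{\gamma_m}{\kappa-\gamma_m}\,\Gamma=R^2\Gamma.
$$

For $\epsilon=0$, the periodic solution is $y=R$. Then $\gamma=t_cR=(1+R^2)\,t_c^2/\kappa=(1+R^2)\Gamma$, which gives equality. ∎

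## S3. Visibility of the closure phase

We prove Proposition 2 by Fourier transforming over the detuning, as in Refs. [10,16]. Put $\tau_0=1/2\Omega$. Equation (4) gives

$$
\int\Gamma e^{-i\delta\tau}d\delta=\pi C(\tau)G(\tau),\qquad G(\tau)=\overline{\prod_le^{\,i\alpha_l\cos(\omega_lt+\psi_l+\theta_l)}}, \tag{S5}
$$

where $\alpha_l=a_ls_l(\tau)$. Expand each factor using $e^{i\alpha\cos\chi}=\sum_ni^nJ_n(\alpha)e^{in\chi}$. The coefficient of $e^{i(\psi_j+\psi_k-\psi_{j+k})}$ in $G$ is $-i\mathcal Je^{i\beta_{jk}}$, where

$$
\mathcal J=J_1(\alpha_j)J_1(\alpha_k)J_1(\alpha_{j+k})\quad(j\ne k),\qquad \mathcal J=J_2(\alpha_j)J_1(\alpha_{2j})\quad(j=k).
$$

In both cases $\mathcal J$ is odd in $\tau$. With $\Gamma$ in place of $\gamma$ and an infinite scan range, $c_{jk}$ would therefore equal $\pi t_c^2e^{-\kappa\tau_0}\mathcal J(\tau_0)$.

Since $0.989\,\tau_0\le s_l(\tau_0)\le\tau_0$, every $\alpha_l$ lies in $[1.5,2.2]$. On this interval $J_1\ge0.555$ and $J_2\ge0.232$. Also $\kappa\tau_0\le1/2$. Hence $e^{-\kappa\tau_0}\mathcal J\ge0.078$.

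We next bound the corrections in units of $\pi t_c^2$, uniformly in the phases. Let $P_n$ be the squared moduli of the Fourier coefficients of $\exp(i\int^tx)$. Then $\sum_nP_n=1$ and

$$
G(\tau)=\sum_nP_ne^{in\omega_1\tau},\qquad \Gamma=\pi t_c^2\sum_nP_n\,\frac{\kappa/\pi}{\kappa^2+(\delta+n\omega_1)^2}.
$$

*Higher orders in $t_c$.* Because $\int\Gamma\,d\delta=\pi t_c^2$, Theorem 2 bounds this correction by $R^2<0.0103$.

*Distant sidebands.* Both expressions for $G$ are entire in $\tau$. Evaluating them at $\tau=\mp2i/\Omega$ gives

$$
\sum_nP_ne^{\pm2n\omega_1/\Omega}\le\exp\Big(\sum_l\frac{2a_l}{\omega_l}\sinh\frac{\omega_l}{\Omega}\Big)\le e^{26.4\sinh1}<e^{31.03}.
$$

By Markov's inequality, the sidebands with $|n\omega_1|>19\Omega$ have total weight below $2e^{31.03-38}<0.002$.

*Lorentzian tails.* Each remaining Lorentzian is monotonic on either side of the scan range and is at most $\kappa/[\pi(11\Omega)^2]$ there. By the second mean value theorem, each tail integrated against $\sin\delta\tau_0$ is at most $2/\tau_0$ times this value. The two tails together contribute at most $8/(121\pi)<0.0211$.

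Theorem 1 ensures that the exact $c_{jk}$ is real. Therefore

$$
\frac{c_{jk}}{\pi t_c^2}\ge0.078-0.0103-0.002-0.0211>0.04.\qquad∎
$$

## S4. Amplitude measurement

We prove Proposition 3, writing $\omega=\omega_k$ and $s=s_k$.

### A. Equivalence of the two experiments

For a single tone, $\int_{t-\tau/2}^{t+\tau/2}x=s(\tau)x(t)$. In the first experiment $x(t)$ is Gaussian with variance $v$, so $\mathbb E\,G=e^{-vs^2/2}$. In the second, $G=1$ and

$$
\mathbb E\,e^{i\delta\tau}=\exp\!\big[-v'(1-\cos\omega\tau)/\omega^2\big]=e^{-v's^2/2}.
$$

Inserting these into Eq. (4) proves Eq. (6).

### B. Sensitivity and bias

The function $s^2$ has period $2\pi/\omega$ and is symmetric about $\pi/\omega$. Folding the integral in Eq. (6) gives

$$
\Phi(v)=\frac{t_c^2}{\sinh(\pi\kappa/\omega)}\int_0^{\pi/\omega}w\,d\tau,\qquad w=\cosh\!\big[\kappa(\pi/\omega-\tau)\big]\,e^{-vs^2/2}.
$$

Let $\langle\cdot\rangle_w$ denote the normalized average with weight $w$. The logarithmic slope is

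$$
\lambda\equiv-\frac{d\ln\Phi}{d\ln\sqrt v}=v\langle s^2\rangle_w.
$$

On $[0,\pi/\omega]$ we have $\tau s'\le s$ and $\tau\le\pi s/2$. Integrating $(\tau w)'$ over this interval yields

$$
1-\frac{(\pi/\omega)\,w(\pi/\omega)}{\int w\,d\tau}\le\kappa\langle\tau\rangle_w+v\langle\tau ss'\rangle_w\le\frac{\pi\kappa}{2\sqrt v}\sqrt\lambda+\lambda.
$$

Since $\int w\,d\tau\ge e^{-1/2}/\sqrt v$, the fraction on the left is at most $e^{1/2}(\pi\sqrt v/\omega)e^{-2v/\omega^2}$. This is below $10^{-20}$ for $\sqrt v\ge5\Omega$. If $\lambda$ were below $0.7$, the right side would be below $0.97$, a contradiction. Throughout $5\Omega\le\sqrt v\le20\Omega$ we therefore have

$$
\lambda\ge0.7,\qquad\Phi(v)\ge\frac{t_c^2}{40\Omega}. \tag{S6}
$$

The second bound follows from $s\le\tau$ by keeping only $|\tau|\le1/20\Omega$ in Eq. (6).

By Theorem 2, each exact mean rate is within a factor $1\pm R^2$ of its golden-rule value. If the two exact rates agree, then

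$$
\big|\ln\sqrt{v'/v}\big|\le\frac1{0.7}\ln\frac{1+R^2}{1-R^2}\le3\frac{t_c^2}{\kappa^2}. \tag{S7}
$$

### C. Removing the bias

Let $\Phi_{\rm ex}(v)=\mathbb E\,\gamma$ in the first experiment, and let a prime denote $d/d\ln\sqrt v$. Put $|g|^2=g_1^2+g_2^2$. Differentiating the Gaussian density gives

$$
\Phi_{\rm ex}'=\mathbb E[\gamma(|g|^2-2)],\qquad\Phi'=\mathbb E[\Gamma(|g|^2-2)].
$$

Theorem 2 and $\Phi'\le0$ then imply

$$
|\Phi_{\rm ex}'-\Phi'|\le R^2\,\mathbb E[\Gamma(|g|^2+2)]=R^2(\Phi'+4\Phi)\le4R^2\Phi.
$$

Consequently

$$
-(\ln\Phi_{\rm ex})'\ge\frac{0.7-4R^2}{1+R^2}>0.65, \tag{S8}
$$

and $\Phi_{\rm ex}$ is invertible on the stated range.

It remains to find $\kappa$ and $t_c$. For a static offset, the fixed point of Eq. (S3) gives

$$
\gamma\,[(\kappa-\gamma)^2+\delta^2]=t_c^2(\kappa-\gamma).
$$

Let $\gamma_0=\gamma_m$ be the rate at $\delta=0$, and let $\gamma_1<\gamma_0$ be the rate at some $\delta\ne0$. Then $t_c^2=\gamma_0(\kappa-\gamma_0)$, and $\kappa-\gamma_1$ is the unique positive root $z$ of

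$$
z^2-\gamma_0z=\frac{\gamma_1\delta^2}{\gamma_0-\gamma_1}.
$$

These relations fix both parameters. ∎

## S5. Signal-to-noise ratio

### A. Cancellation of the pulse edges

We use burst lengths $T_1=t_h+t_s$ and $T_2=T_1+\Delta T$. Here $\Delta T$ is the largest multiple of $T_0$ with $\gamma_m\Delta T\le1/8$. Since $\gamma_m=(1+R^2)t_c^2/\kappa$, the condition in Theorem 3(b) ensures that

$$
\gamma_m\Delta T\ge\tfrac1{16},\qquad\gamma_m(T_2+t_h)\le\tfrac14.
$$

In particular, $p\le\Lambda/2\le1/8$ for every setting.

The two evolutions coincide up to $T_1$. On $[T_1,T_2]$, Eq. (S4) shows that the longer one is within $2Re^{-\kappa'(t-t_h)}$ of the periodic solution. This interval therefore contributes $\gamma\Delta T$ to $\Lambda_2$, with an error of at most $2\gamma_me^{-\kappa't_s}/\kappa'$.

The longer drive at time $t+\Delta T$ equals the shorter drive at time $t$ for all $t\ge t_h$, including the falling edge. By Eq. (S4), the contributions of the two falling edges differ by at most the same amount. Using $\gamma_m/\kappa'=R^2/(1-R^2)<1/64$, we obtain

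$$
\left|\frac{\Lambda_2-\Lambda_1}{\Delta T}-\gamma\right|\le\frac{4\gamma_m}{\kappa'\Delta T}\,e^{-\kappa't_s}\le\gamma_me^{-\kappa't_s}. \tag{S9}
$$

If a real line has a tail beyond $t_h$ with absolute weight $\mu$, Eq. (S4) also controls its effect. The tail changes each $\Lambda$ by at most $\mu\max|u|/4\kappa'$.

### B. An unbiased estimator

Taking the logarithm of a measured probability would introduce a bias. We avoid it by inverse binomial sampling [17]. At a fixed setting, repeat the shot until the electron fails to move, and let $K$ be the number of preceding transitions. Define

$$
\hat\Lambda=\sum_{n=1}^{K}\frac{2^n}{n},
$$

with $\hat\Lambda=0$ for $K=0$. Since $\Pr(K\ge n)=p^n$,

$$
\mathbb E\hat\Lambda=\sum_{n\ge1}\frac{(2p)^n}{n}=\Lambda.
$$

Induction gives $\hat\Lambda\le2^K$, so $\mathbb E\hat\Lambda^2\le\sum_{n\ge1}(4p)^n\le1$. The procedure uses at most $8/7$ shots on average.

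The estimator $\hat\gamma=(\hat\Lambda_2-\hat\Lambda_1)/\Delta T$ thus has the bias in Eq. (S9), and

$$
\mathbb E\hat\gamma^2\le2/\Delta T^2\le512\,\gamma_m^2=O(t_c^4/\kappa^2). \tag{S10}
$$

We combine independent samples by the median of means [18]. For variance at most $V$, this estimates a mean within $d$ with probability $1-q'$ from $O(Vd^{-2}\log(1/q'))$ samples. Complex means are treated one component at a time.

## S6. Digital filter design

### A. Assembling the phases

Suppose that $\hat\beta_{jk}\equiv\beta_{jk}+d_{jk}\pmod{2\pi}$, with $|d_{jk}|\le d$. For powers of two, define $e_M=0$ and $e_b=(e_{2b}+d_{bb})/2$. Then $|e_b|\le d$.

By Eq. (7), the quantities $\varphi_b=\hat\theta_b-\theta_b-e_b$ satisfy $2\varphi_b\equiv\varphi_{2b}\pmod{2\pi}$ for either choice of branch. Hence $\varphi_b\equiv b\varphi_1$. Choosing $t_0=\varphi_1/\omega_1$ gives

$$
\hat\theta_b\equiv\theta_b+\omega_bt_0+e_b\pmod{2\pi}.
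$$

For every other $k$, the number $k-b$ has one fewer nonzero binary digit than $k$. Each use of the second rule in Eq. (7) adds an error of at most $2d$. Since $k<M$ has at most $m$ nonzero digits,

$$
|\hat\theta_k-\theta_k-\omega_kt_0|\le(2m-1)\,d\pmod{2\pi}. \tag{S11}
$$

### B. Proof of Theorem 3

For part (a), use the prior estimate of $|\mathcal H_k|$ to place $\sqrt v$ in $[5\Omega,20\Omega]$. Proposition 3 gives $|\mathcal H_k|$ exactly. We can then set the amplitudes required by Proposition 2. Theorem 1 gives each $\beta_{jk}$ modulo $2\pi$, because $c_{jk}>0$. Equation (S11) with $d=0$ completes this part.

For part (b), first consider the amplitudes. Perform a bisection on $\ln\sqrt{v'}$, comparing the two mean rates at each step. Estimate each rate within a sufficiently small constant times $\nu t_c^2/\Omega$. By Eqs. (S6) and (S7), a comparison can have the wrong sign only if

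$$
\big|\ln\sqrt{v'/v}\big|\le3t_c^2/\kappa^2+\nu/2.
$$

The bisection interval therefore stays within this distance of the true value. After $O(\log(1/\nu))$ steps its length is below $\nu/2$, which proves the amplitude bound in Eq. (8). By Eq. (S10), each comparison takes $O((\Omega/\kappa)^2\nu^{-2}\log(1/q'))$ shots.

If $\kappa$ and $t_c$ are known, compare instead with $\Phi_{\rm ex}(v')$ calculated from Eq. (1). Equation (S8) then gives the same result without the bias term.

The amplitudes are now known within a factor $e^{0.13}$. Aiming for $a_k=3.75\Omega$ therefore satisfies Proposition 2. Draw $\delta$ uniformly from $[-30\Omega,30\Omega]$, draw uniform phases, and record

$$
60\Omega\,f(\delta)\,\hat\gamma\,e^{-i(\psi_j+\psi_k-\psi_{j+k})}.
$$

Up to the error from Eq. (S9), the mean of this quantity is $B_{jk}$. Its root-mean-square value is $O(\Omega t_c^2/\kappa)$, while $|B_{jk}|\ge0.04\pi t_c^2$. A phase accuracy $d=\nu/(2m-1)$ thus takes $O((\Omega/\kappa)^2m^2\nu^{-2}\log(1/q'))$ shots. Equation (S11) gives the phase bound in Eq. (8).

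A settling time $t_s=O(\kappa^{-1}\log(m\Omega/\kappa\nu))$ makes the error from Eq. (S9) smaller than half of every tolerance used above. In total we estimate $O(M\log(1/\nu))$ means. Setting $q'$ to $q$ divided by their number and applying a union bound gives the success probability. Adding the shot counts gives Eq. (9). ∎

### C. Error of the delivered waveform

The delivered Fourier coefficients are $X_k\mathcal H_k/\hat{\mathcal H}_k$. By Eq. (8), they equal $X_ke^{-i\omega_kt_0}e^{z_k}$, with $|z_k|\le2\nu+3t_c^2/\kappa^2$. Hence $|e^{z_k}-1|\le\xi$. Parseval's identity gives Eq. (10), and the triangle inequality gives the pointwise bound. ∎
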